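\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{Fillability of contact torus bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding and Geiges on weak and strong
symplectic fillings of contact torus bundles over the circle. Strong
fillings are excluded by a single symplectic cut, which produces a weak
filling of an overtwisted contact manifold. The weak fillings of the torus
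bundles are given by Weierstrass equations with polynomial coefficients.
\end{abstract}

\section{Introduction}

By a \emph{contact structure} on an oriented $3$--manifold $M$ we mean a
plane field $\xi=\ker\alpha$, where $\alpha$ is a global $1$--form with
$\alpha\wedge d\alpha>0$. Symplectic $4$--manifolds $(W,\omega)$ are
oriented by $\omega^2$, and their boundaries by putting the outward normal
first.

\begin{defn}
Let $(W,\omega)$ be a compact symplectic $4$--manifold with oriented
boundary $M$, and let $\xi$ be a contact structure on $M$.

(a) We call $(W,\omega)$ a \emph{weak filling} of $(M,\xi)$ if
$\omega|_\xi$ vanishes nowhere.

(b) We call it a \emph{strong filling} if $\xi=\ker(i_L\omega|_{TM})$ for
some outward pointing vector field $L$, defined near $M$, with
$\mathcal{L}_L\omega=\omega$.
\end{defn}

An \emph{overtwisted disc} is an embedded disc $D\subset M$ such that, at
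every point of $\partial D$, the plane $\xi$ contains the tangent line of
$\partial D$ and differs from the tangent plane of $D$. Eliashberg and
Gromov proved that such a disc rules out fillings of either kind. The two
kinds were first told apart on the $3$--torus, where Giroux~\cite{giro94}
found infinitely many weakly fillable contact structures and
Eliashberg~\cite{elia96} proved that just one of them has a strong filling.
Ding and Geiges~\cite{dige01} extended this phenomenon to all oriented
torus bundles over the circle.

Their setting is as follows. Write $\mathbf{x}=(x,y)$ for a point of
$T^2=\R^2/\Z^2$, and for $A\in\SL_2(\Z)$ put
\[ T_A=(T^2\times\R)\big/\,(\mathbf{x},t)\sim(A\mathbf{x},t+1), \]
with orientation $dx\wedge dy\wedge dt$. Take a smooth function
$\varphi\colon\R\to\R$ with $\varphi'>0$, set
$e(t)=(\sin\varphi(t),\cos\varphi(t))$, and suppose that $Ae(t)$ is a
positive multiple of $e(t+1)$ for all $t$. The planes
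\[ \ker\bigl(\cos\varphi(t)\,dx-\sin\varphi(t)\,dy\bigr)
   =\operatorname{span}\bigl(\partial_t,e(t)\bigr) \]
then define a contact structure on $T_A$. It is denoted by $\zeta_n$, where
$n\geq0$ is the integer with
\[ 2n\pi<\sup_{t\in\R}\bigl(\varphi(t+1)-\varphi(t)\bigr)\leq2(n+1)\pi. \]
See \cite{giro99} for the existence of $\varphi$ and for the dependence of
$\zeta_n$ on this choice. Our arguments apply to every such $\varphi$.

\begin{thm}\label{thm:main}
Let $A\in\SL_2(\Z)$. Then $(T_A,\zeta_n)$ has a weak filling for every
$n\geq0$, and it has no strong filling if $n\geq1$.
\end{thm}

This contains \cite[Thm.~1]{dige01}, where strong fillings are excluded for
$n$ larger than an unspecified bound $n(A)$. The proof there is a reduction
to Eliashberg's theorem on $T^3$ by contact surgery, and it relies on convex
surfaces and the classification of tight solid tori. That one can take
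$n(A)=0$ is due to Gay~\cite{gay06}, who showed with a toric cobordism,
symplectic caps and Seiberg--Witten theory that Giroux torsion obstructs
strong fillings. Other proofs of his result use Heegaard Floer
homology~\cite{ghv07} or new families of holomorphic
curves~\cite{wend10,niwe11}.

The simplest earlier argument known to us is to attach a cobordism with
overtwisted upper end and then to apply the Eliashberg--Gromov theorem. Gay
constructed such a cobordism for Giroux torsion at least two.
Wendl~\cite{wend13} obtained one for any positive torsion by attaching a
round handle, and Massot, Niederkr\"uger and Wendl~\cite{mnw13} generalised
this to the blowing down of Giroux domains. We keep their strategy, and
topologically our $4$--manifold is theirs. The simplification lies in the
construction, which is where the work in these proofs is done. Instead of
attaching a handle, we make one symplectic cut in the completed filling and
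take a large sublevel set. There are then no corners to smooth, and the
symplectic form is never deformed. The new contact form is a $C^1$--small
perturbation of the old one, so the required inequalities hold by openness,
except on two circles where they can be read off from a formula.

The weak fillings in \cite{dige01} come from a factorisation of $A$ into
positive Dehn twists, together with either the monodromy theory of elliptic
surfaces or Gompf's symplectic structures on Lefschetz fibrations. We
replace these ingredients by the Weierstrass $\wp$--function, polynomial
approximation and Sard's theorem. No result of \cite{dige01}, and no result
on fillings of $T^3$ or on Giroux torsion, is assumed below.

\section{Preliminaries}

The only deep theorem that we use is the following. It applies to weak and
strong fillings alike.

\begin{prop}[Eliashberg \cite{elia90}, Gromov \cite{grom85}]\label{prop:EG}
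A closed contact $3$--manifold that contains an overtwisted disc has no weak
filling.
\end{prop}

The manifold may be disconnected, although Theorem~\ref{thm:main} needs only
the connected case. We also use Gray's theorem \cite[Thm.~2.2.2]{geig08}:
the members of a smooth path of contact structures on a closed manifold are
isotopic.

For $(a,b)\in\C^2$ consider the cubic curve
\[ E(a,b)=\{[X:Y:Z]\in\C P^2 : Y^2Z=4X^3-aXZ^2-bZ^3\}. \]
Its only point with $Z=0$ is $[0:1:0]$, and this is always a nonsingular
point. The whole curve is nonsingular if $(a,b)$ lies in the open set
$\Omega=\{a^3\neq27b^2\}$. The next statement is classical, see
\cite[Prop.~VI.3.6]{silv09}.

\begin{prop}[Weierstrass]\label{prop:wp}
The invariants $(g_2(\Lambda),g_3(\Lambda))$ of a lattice $\Lambda\subset\C$
lie in $\Omega$, and $[\wp_\Lambda:\wp_\Lambda':1]$ is a biholomorphism from
$\C/\Lambda$ to $E(g_2(\Lambda),g_3(\Lambda))$.
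\end{prop}

Since the defining series converge locally uniformly, the invariants and the
map depend holomorphically on a basis of $\Lambda$.

By Ehresmann's theorem the curves $E(a,b)$ form a smooth bundle of oriented
tori over $\Omega$. Its pull-back by a smooth loop
$\gamma\colon S^1=\{|z|=1\}\to\Omega$ is
\[ E_\gamma=\{(z,P)\in S^1\times\C P^2 : P\in E(\gamma(z))\}. \]
Homotopic loops have isomorphic pull-backs. In particular, a uniformly small
change of $\gamma$ does not change the oriented torus bundle $E_\gamma$.

\section{Symplectic cutting}

Let $(M,\xi)$ be a closed contact $3$--manifold with \emph{Giroux torsion}.
This means that $M$ has an open subset $U=T^2\times(-\delta,2\pi+\delta)$,
with $\delta>0$ and coordinates $(x,y,\theta)$, on which $\xi$ is the kernel
of
\begin{equation}\label{eq:model}
\cos\theta\,dx-\sin\theta\,dy.
\end{equation}
Suppose that $(W,\omega)$ is a strong filling of $(M,\xi)$. We construct
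from it a compact symplectic manifold $W_R$ for each $R>1$.

First we complete $W$. After shrinking $\delta$, and replacing $(x,y)$ by
$(-x,-y)$ if necessary, we can write $i_L\omega|_{TM}=f\alpha$, where $f>0$
and the contact form $\alpha$ equals \eqref{eq:model} on $U$. Multiply
$\omega$ by a small positive constant to achieve $f<1/2$. The flow of $L$
identifies a collar of $\partial W$ with the region
$\{(1-\varepsilon)f<r\leq f\}$ in $\R\times M$, where $r$ is the coordinate
on $\R$, in such a way that $\omega=d(r\alpha)$. Hence $\omega$ extends by
the same formula to
\[ \widehat{W}=W\cup\{(r,m)\in\R\times M : r\geq f(m)\}. \]

On the part of this end where $0<\theta<\pi$, put $p=r\cos\theta$ and
$q=r\sin\theta$. Conditions on $p$ and $q$ will always refer to this part
only. There we have
\[ r\alpha=p\,dx-q\,dy. \]
Since $r\geq q$ and $f<1/2$, the set $\{q>1/2\}\subset\widehat{W}$ is the
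product of $T^2$ with an entire half-plane.

Now discard $\{q>1\}$ from $\widehat{W}$, and collapse each $y$--circle in
the hypersurface $\{q=1\}$ to a point. This is a symplectic cut in the sense
of Lerman~\cite{lerm95}, and here it amounts to using polar coordinates.
With
\[ u+iv=\sqrt{(1-q)/\pi}\;\exp(2\pi iy), \]
the image of $\{1/2<q\leq1\}$ becomes
\[ N=\{(p,x,u,v)\in\R\times(\R/\Z)\times\R^2 : \pi(u^2+v^2)<1/2\}, \]
and we use these coordinates to define the smooth structure. Away from
$\{u=v=0\}$ we have $\frac12(u\,dv-v\,du)=(1-q)\,dy$, that is,
\begin{equation}\label{eq:key}
r\alpha+dy=p\,dx+\tfrac12(u\,dv-v\,du).
\end{equation}
So $\omega=d(r\alpha)$ extends over $N$ as the symplectic form
$dp\wedge dx+du\wedge dv$.

Let $W_R$ be what remains of the cut manifold when $\{r>R\}$ is removed. It
is compact, being a quotient of a compact subset of $\widehat{W}$. On $N$
the functions $q=1-\pi(u^2+v^2)$ and $r=\sqrt{p^2+q^2}$ are smooth. The
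level set $M_R=\{r=R\}$ meets $\{u=v=0\}$ in the two circles
\[ C_\pm=\bigl\{p=\pm\sqrt{R^2-1},\ u=v=0\bigr\}, \]
along which $\partial r/\partial p\neq0$. Thus $W_R$ has smooth boundary
$M_R$, and $(x,u,v)$ are coordinates on $M_R$ near $C_\pm$. With
$\theta_0=\arcsin(1/R)$, the rest of the boundary is
\[ M_R\setminus(C_+\cup C_-)
   =M\setminus\bigl(T^2\times[\theta_0,\pi-\theta_0]\bigr). \]
On this set the boundary orientation is that of $M$, and $\omega$ restricts
to $R\,d\alpha$.

\begin{prop}\label{prop:cut}
For large $R$, the manifold $(W_R,\omega)$ is a weak filling of a contact
structure on $M_R$ that has an overtwisted disc.
\end{prop}

\begin{proof}
Fix any smooth function $\rho(\theta)$ with compact support in
$(-\delta,2\pi)$ and equal to $1$ on $[0,\pi]$. Define a $1$--form on $M$
by
\[ \beta=R\alpha+\rho(\theta)\,dy. \]
As $R\to\infty$, the forms $\beta/R$ converge to $\alpha$ in $C^1$. Hence
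for large $R$ we have $\beta\wedge d\beta>0$ and $\beta\wedge d\alpha>0$ on
all of $M$. This gives
\begin{equation}\label{eq:pos}
\beta\wedge d\beta>0\quad\text{and}\quad\beta\wedge\omega>0
\end{equation}
on $M_R\setminus(C_+\cup C_-)$. Near $C_\pm$ the form $\beta$ is the
restriction of \eqref{eq:key}. So it extends smoothly to $M_R$, and along
$C_\pm$ we find
\[ \beta\wedge d\beta=\beta\wedge\omega=p\,dx\wedge du\wedge dv\neq0. \]
By continuity, \eqref{eq:pos} holds everywhere on $M_R$. Therefore $W_R$ is
a weak filling of $(M_R,\ker\beta)$.

The image of $T^2\times[\pi-\theta_0,2\pi]$ in $M_R$ is a solid torus
$(\R/\Z)\times D^2$ with core $C_-$. Here $x$ is the coordinate on the first
factor, and $(\theta,y)$ serve as polar coordinates on the second. The
function $\sin\theta$ is smooth on $D^2$, since it equals $q/R$ near the
centre. So its graph
\[ D=\{x=\sin\theta \bmod 1\} \]
is an embedded disc. Along $\partial D$, where $\theta=2\pi$, we have
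$\beta=R\,dx$. This form vanishes on the tangent vector $\partial_y$ of
$\partial D$, but not on the tangent vector $\partial_\theta+\partial_x$ of
$D$. Thus $D$ is an overtwisted disc.
\end{proof}

Propositions \ref{prop:EG} and \ref{prop:cut} show that $W$ cannot exist. We
have recovered Gay's theorem.

\begin{cor}\label{cor:torsion}
A closed contact $3$--manifold with Giroux torsion has no strong filling.
\qed
\end{cor}

\begin{rem}
(1) The coordinates $(p,q)$ are those of the toric picture in \cite{gay06}.
A closing remark in that paper, credited to its referee, already mentions a
toric round handle, but gives no application of it. For overtwisted contact
structures obtained by collapsing circles, see also \cite{lerm01}.

(2) The cut needs a Hamiltonian function for the rotation in $y$, and this
forces $\omega$ to have integral zero over the tori $\{\theta=\mathrm{const}\}$.
That is why the argument does not apply to the weak fillings constructed
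below.

(3) An input like Proposition~\ref{prop:EG} cannot be avoided. There is a
Stein cobordism from any closed connected overtwisted contact $3$--manifold
to $(T_A,\zeta_n)$, see \cite{etho02}. So every proof of
Theorem~\ref{thm:main} also shows that these overtwisted manifolds have no
strong fillings.
\end{rem}

\section{Proof of the main result}

We begin with the assertion about strong fillings.

\begin{prop}\label{prop:strong}
For $n\geq1$, the contact manifold $(T_A,\zeta_n)$ has Giroux torsion, and
hence no strong filling.
\end{prop}

\begin{proof}
The set of $t$ with $\varphi(t+1)-\varphi(t)>2\pi$ is open and non-empty. As
$\varphi'>0$, it contains a point $t_0$ for which $e(t_0)$ has rational
direction. Choose $B\in\SL_2(\Z)$ such that $Be(t_0)$ is a positive multiple
of $(0,1)$, and define a smooth function $\theta$ by
\[ Be(t)/|Be(t)|=(\sin\theta(t),\cos\theta(t)),\qquad\theta(t_0)=0. \]
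The matrix $B$ acts on the circle of directions by an orientation-preserving
diffeomorphism, and $e$ makes more than one full turn on $[t_0,t_0+1]$.
Therefore $\theta'>0$ and $\theta(t_0+1)>2\pi$. For small $\delta>0$, the
condition $-\delta<\theta(t)<2\pi+\delta$ thus defines an interval $I$ of
length less than $1$, so that $T^2\times I$ embeds in $T_A$. In the
coordinates $(B\mathbf{x},\theta)$ on this subset, $\zeta_n$ is the kernel
of \eqref{eq:model}. Now Corollary~\ref{cor:torsion} applies.
\end{proof}

Weak fillings come from the next lemma.

\begin{lem}\label{lem:kaehler}
Every $T_A$ is the oriented boundary of a compact K\"ahler surface in which
the fibres of $T_A$, oriented by $dx\wedge dy$, are complex curves.
\end{lem}

\begin{proof}
Since $\GL_2^+(\R)$ is connected, there is a smooth family of
orientation-preserving real linear isomorphisms $G_t\colon\R^2\to\C$,
$t\in\R$, with $G_{t+1}A=G_t$. The lattice $\Lambda_t=G_t(\Z^2)$ depends
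only on $z=\exp(2\pi it)$, and $(\mathbf{x},t)\mapsto(z,G_t\mathbf{x})$
identifies $T_A$ with the bundle of tori $\C/\Lambda_t$ over $S^1$. By
Proposition~\ref{prop:wp} we have $T_A\cong E_\gamma$, preserving the
orientations of base and fibre, for the loop
\[ \gamma(z)=(a(z),b(z))=(g_2(\Lambda_t),g_3(\Lambda_t)). \]
We modify $\gamma$ three times without changing this bundle.

(i) Approximate $a$ and $b$ uniformly on $S^1$ by trigonometric polynomials,
that is, by polynomials in $z$ and $z^{-1}$.

(ii) Replace $(a,b)$ by $(z^{4k}a,z^{6k}b)$. The map
$[X:Y:Z]\mapsto[z^{2k}X:z^{3k}Y:Z]$ is an isomorphism from the old bundle to
the new one. If the integer $k$ is large, $a$ and $b$ are now polynomials
in $z$.

(iii) Add a small constant to $b$, chosen by Sard's theorem, so that $0$
becomes a regular value of the function $4X^3-a(z)X-b(z)-Y^2$ of
$(z,X,Y)\in\C^3$.

The complex hypersurface
\[ S=\{(z,P)\in\C\times\C P^2 : P\in E(a(z),b(z))\} \]
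is nonsingular where $Z\neq0$ by (iii), and where $Z=0$ because $[0:1:0]$ is
a nonsingular point of each fibre. It inherits a K\"ahler form from
$\C\times\C P^2$. The fibres over $|z|=1$ are nonsingular, so the projection
$S\to\C$ is a submersion along them. Hence $S\cap\{|z|\leq1\}$ is a compact
K\"ahler surface with boundary $E_\gamma\cong T_A$. The projection is
holomorphic, so the boundary orientation is
$dt\wedge dx\wedge dy=dx\wedge dy\wedge dt$.
\end{proof}

\begin{rem}
Step (ii) does the job of the relation in $\SL_2(\Z)$ that is used in
\cite{dige01} to eliminate negative Dehn twists. Trigonometric polynomials
are a familiar tool for describing closed braids by polynomial equations,
see for instance \cite{bode19}.
\end{rem}

It remains to tilt the contact planes towards the fibres. This last step is
the same as in \cite{giro94} and \cite{dige01}.

\begin{prop}\label{prop:weak}
For $n\geq0$, the contact manifold $(T_A,\zeta_n)$ has a weak filling.
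\end{prop}

\begin{proof}
Since $\det A=1$, the map $(\mathbf{x},t)\mapsto(A\mathbf{x},t+1)$
multiplies the form
\[ \cos\varphi(t)\,dx-\sin\varphi(t)\,dy=\det(d\mathbf{x},e(t)) \]
by a positive function of $t$. A partition of unity on the base circle
therefore yields a contact form $\alpha$ for $\zeta_n$ whose coefficients
depend on $t$ only. In particular $dt\wedge d\alpha=0$. So the forms
$\alpha_s=\alpha+s\,dt$ satisfy
$\alpha_s\wedge d\alpha_s=\alpha\wedge d\alpha>0$, and by Gray's theorem
each $\ker\alpha_s$ is isotopic to $\zeta_n$.

The K\"ahler form $\omega$ of Lemma~\ref{lem:kaehler} is positive on the
fibres, that is, $dt\wedge\omega>0$ on $T_A$. Hence
$\alpha_s\wedge\omega>0$ for large $s$, and the K\"ahler surface is a weak
filling of $(T_A,\ker\alpha_s)\cong(T_A,\zeta_n)$.
\end{proof}

Propositions \ref{prop:strong} and \ref{prop:weak} together prove
Theorem~\ref{thm:main}.

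\end{document}
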